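\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{{\boxdot}}
\newcommand{\oc}{{!}}
\newcommand{\tr}[1]{\lceil #1\rceil}
\newcommand{\LJ}{\mathrm{LJ}^{\Box}}
\newcommand{\ML}{\mathrm{IMELL}^{\boxdot}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle\mathrm{#3}}}
\newcommand{\letin}[3]{\mathbf{let}\ #1=#2\ \mathbf{in}\ #3}

\title{A Double-line Proof of the Girard Translation\\ for Intuitionistic Modal Logic S4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukuda and Yoshimizu showed that the Girard translation extends soundly from intuitionistic modal logic S4 to a modal linear logic. We give a simpler proof of this theorem. Given identity and cut, the logical rules of S4 amount to two equivalences, and the translation carries each of them to the corresponding equivalence of the target. Hence no left rule has to be translated, and no case distinction on hypotheses is needed. The proof uses a single fact relating the two modalities of the target, and we show that this fact is also necessary.
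\end{abstract}

\section{Introduction}

Girard's linear logic~\cite{Gir} recovers intuitionistic implication as $\oc A\multimap B$. Fukuda and Yoshimizu~\cite{FY} extended this decomposition to the $(\Box,\supset)$-fragment of intuitionistic S4. Their target logic has a second exponential, stronger than $\oc$, which we write $\bb$ and which interprets $\Box$. Their main theorem is the soundness of the resulting translation $\tr{-}$:
\[
\text{if}\quad \Box\Delta,\Gamma\vdash A,
\qquad\text{then}\quad \bb\tr\Delta,\oc\tr\Gamma\vdash\tr A.
\]

The known proof simulates the source rules one at a time. Its work lies in the left rules, where the translation places an exponential on a formula that the linear rule needs bare. We avoid these cases by using \emph{double-line rules}, that is, rules valid in both directions, in the manner of Do\v{s}en~\cite{Dos89}. A left rule says no more than that the matching right rule is invertible, and the right rules are translated by reversible steps. So the calculation for the right rules already settles the left rules. The original induction is itself short, and the gain is accordingly modest. Remark~\ref{rem:compare} says exactly what is saved.

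Section~\ref{sec:prelim} fixes the two calculi, and Section~\ref{sec:main} proves soundness. The whole proof consists of Lemma~\ref{lem:double} and Theorem~\ref{thm:sound}, and it relies on no outside result. Section~\ref{sec:ch} records the version for $\lambda$-terms. Section~\ref{sec:related} gives the origins of the ideas, and Section~\ref{sec:concl} concludes. An appendix, independent of the rest, proves cut-elimination for the target.

\section{Preliminaries}\label{sec:prelim}

Contexts are finite multisets of formulae. Modalities and translations act on a context elementwise.

\subsection{Intuitionistic S4}

The formulae of $\LJ$ are $A::=p\mid A\supset A\mid\Box A$, and its rules are in Figure~\ref{fig:lj}. We call the first row \emph{structural} and the second row \emph{logical}.

\begin{figure}[ht]
\[
\boxed{\begin{gathered}
\rl{}{A\vdash A}{Ax}\qquad
\rl{\Gamma\vdash A\quad\Gamma',A\vdash B}{\Gamma,\Gamma'\vdash B}{Cut}\qquad
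\rl{\Gamma\vdash B}{\Gamma,A\vdash B}{W}\qquad
\rl{\Gamma,A,A\vdash B}{\Gamma,A\vdash B}{C}\\[1ex]
\rl{\Gamma,A\vdash B}{\Gamma\vdash A\supset B}{{\supset}R}\quad
\rl{\Gamma\vdash A\quad\Gamma',B\vdash C}{\Gamma,\Gamma',A\supset B\vdash C}{{\supset}L}\quad
\rl{\Box\Gamma\vdash A}{\Box\Gamma\vdash\Box A}{\Box R}\quad
\rl{\Gamma,A\vdash B}{\Gamma,\Box A\vdash B}{\Box L}
\end{gathered}}
\]
\caption{The calculus $\LJ$.}\label{fig:lj}
\end{figure}

\subsection{Modal linear logic and its Girard translation}

The formulae of $\ML$~\cite{FY} are $A::=p\mid A\multimap A\mid\oc A\mid\bb A$, and its rules are in Figure~\ref{fig:ml}. The second row is that of Figure~\ref{fig:lj}, with $\supset$ and $\Box$ renamed to $\multimap$ and $\bb$. The translation is
\[
\tr p=p,\qquad \tr{A\supset B}=\oc\tr A\multimap\tr B,\qquad \tr{\Box A}=\bb\tr A .
\]

\begin{figure}[ht]
\[
\boxed{\begin{gathered}
\rl{}{A\vdash A}{Ax}\qquad
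\rl{\Gamma\vdash A\quad\Gamma',A\vdash B}{\Gamma,\Gamma'\vdash B}{Cut}\qquad
\rl{\Gamma\vdash B}{\Gamma,\delta A\vdash B}{\delta W}\qquad
\rl{\Gamma,\delta A,\delta A\vdash B}{\Gamma,\delta A\vdash B}{\delta C}\\[1ex]
\rl{\Gamma,A\vdash B}{\Gamma\vdash A\multimap B}{{\multimap}R}\quad
\rl{\Gamma\vdash A\quad\Gamma',B\vdash C}{\Gamma,\Gamma',A\multimap B\vdash C}{{\multimap}L}\quad
\rl{\bb\Gamma\vdash A}{\bb\Gamma\vdash\bb A}{\bb R}\quad
\rl{\Gamma,A\vdash B}{\Gamma,\bb A\vdash B}{\bb L}\\[1ex]
\rl{\bb\Delta,\oc\Gamma\vdash A}{\bb\Delta,\oc\Gamma\vdash\oc A}{\oc R}\qquad
\rl{\Gamma,A\vdash B}{\Gamma,\oc A\vdash B}{\oc L}
\end{gathered}}
\]
\caption{The calculus $\ML$, where $\delta\in\{\oc,\bb\}$.}\label{fig:ml}
\end{figure}

\section{Linear-logical reconstruction}\label{sec:main}

\subsection{The direct induction}

For comparison, we first spell out what the induction indicated in \cite[Section~3.2]{FY} involves. In Ax, W, C and $\Box$L the principal formula may be counted in $\Box\Delta$ or in $\Gamma$, so the eight rules give twelve cases. Reducing first to empty $\Delta$ brings this down to eight, and this is the simplest version of the argument that we know.

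Two awkward cases remain in either version. For ${\supset}$L, the induction hypothesis has $\oc\tr B$ in the antecedent, whereas ${\multimap}$L needs $\tr B$. One therefore builds an auxiliary derivation of
\[
\oc\tr\Gamma,\ \oc(\oc\tr A\multimap\tr B)\vdash\oc\tr B ,
\]
using two nested promotions, and cuts it in. The rule $\Box$L has the same mismatch and needs another auxiliary derivation with a promotion. The proof below constructs neither.

\subsection{Soundness by double-line rules}

\begin{lemma}[Double-line rules]\label{lem:double}
Let $\vdash$ be any relation between contexts and formulae that is closed under $\mathrm{Ax}$ and $\mathrm{Cut}$. It is closed under the four logical rules if and only if, for all $\Gamma,A,B$,
\[
\Gamma,A\vdash B\iff\Gamma\vdash A\supset B
\qquad\text{and}\qquad
\Box\Gamma\vdash A\iff\Box\Gamma\vdash\Box A .
\]
\end{lemma}

\begin{proof}
The forward implications are the right rules. The left rules and the backward implications are both equivalent to the schemata $A\supset B,A\vdash B$ and $\Box A\vdash A$: they yield these judgments when applied to instances of Ax, and they follow by cutting their premises against these judgments.
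\end{proof}

Neither weakening nor contraction is assumed, so the lemma also applies to $\ML$, with $\multimap$ and $\bb$ as the connectives.

\begin{theorem}[Soundness]\label{thm:sound}
If $\Box\Delta,\Gamma\vdash A$ is derivable in $\LJ$, then $\bb\tr\Delta,\oc\tr\Gamma\vdash\tr A$ is derivable in $\ML$.
\end{theorem}

\begin{proof}
Let $\vdash$ denote derivability in $\ML$, and write $\Gamma\Vdash A$ for $\oc\tr\Gamma\vdash\tr A$. The relation $\Vdash$ is closed under Ax (by Ax and $\oc$L), Cut (by $\oc$R and Cut), W (by $\oc$W) and C (by $\oc$C).

From $\bb B\vdash\bb B$, the rules $\oc$R and $\oc$L give $\bb B\vdash\oc\bb B$ and $\oc\bb B\vdash\bb B$. Hence, by Cut,
\begin{equation}\label{eq:star}
\Box\Delta,\Gamma\Vdash A\iff\bb\tr\Delta,\oc\tr\Gamma\vdash\tr A. \tag{$*$}
\end{equation}
Now \eqref{eq:star} and Lemma~\ref{lem:double} for $\vdash$ give
\[
\begin{array}{ccccccc}
\Gamma,A\Vdash B&\Leftrightarrow&\oc\tr\Gamma,\oc\tr A\vdash\tr B
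&\Leftrightarrow&\oc\tr\Gamma\vdash\oc\tr A\multimap\tr B&\Leftrightarrow&\Gamma\Vdash A\supset B,\\[.7ex]
\Box\Gamma\Vdash A&\Leftrightarrow&\bb\tr\Gamma\vdash\tr A
&\Leftrightarrow&\bb\tr\Gamma\vdash\bb\tr A&\Leftrightarrow&\Box\Gamma\Vdash\Box A.
\end{array}
\]
By Lemma~\ref{lem:double} again, $\Vdash$ is closed under the logical rules. So it contains every judgment derivable in $\LJ$, and \eqref{eq:star} gives the claim.
\end{proof}

\begin{remark}\label{rem:compare}
The structural checks are the same as in the eight-case induction. Its four logical cases have become the two displayed lines, which are its two easy cases read in both directions. The auxiliary derivations for ${\supset}$L and $\Box$L, with their three promotions, have disappeared. In their place stands Lemma~\ref{lem:double}, which mentions neither $\oc$ nor the translation, and which serves both connectives and both calculi.
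\end{remark}

\begin{remark}[Faithfulness]\label{rem:faithful}
The converse of Theorem~\ref{thm:sound} holds by the usual erasure. Delete every $\oc$, and rename $\multimap,\bb$ to $\supset,\Box$. Then $\oc$R and $\oc$L become repetitions, every other rule becomes a rule of $\LJ$, and $\tr A$ becomes $A$.
\end{remark}

\subsection{What soundness requires of the target}

The \emph{naive rules} are those of Figure~\ref{fig:ml} with $\bb$W and $\bb$C omitted and with $\Delta$ empty in $\oc$R. Up to notation they form the system that is shown in \cite[Section~3.1]{FY} to be inadequate. Our proof goes beyond them only once, to obtain $\bb B\vdash\oc\bb B$. This step cannot be avoided.

\begin{proposition}[Minimality]\label{prop:min}
Let $S$ be a set of judgments closed under the naive rules and under substitution of formulae for propositional variables. The following are equivalent.
\begin{enumerate}
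\item $S$ contains $\bb B\vdash\oc\bb B$ for every $B$.
\item Theorem~\ref{thm:sound} holds with $S$ as the target.
\item $S$ is closed under all the rules of $\ML$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:sound} shows $(1)\Rightarrow(2)$. For $(2)\Rightarrow(1)$, translate $\Box p,\Box p\supset q\vdash q$ with $\Delta=\{p\}$ to get $\bb p,\oc(\oc\bb p\multimap q)\vdash q$. Substitute $B$ for $p$ and $\oc\bb B$ for $q$ simultaneously. Then cut against $\vdash\oc(\oc\bb B\multimap\oc\bb B)$, which follows by Ax, ${\multimap}$R and $\oc$R.

For $(1)\Rightarrow(3)$, note that $\bb B$ and $\oc\bb B$ are interchangeable in antecedents, by Cut and $\oc$L. So $\bb$W, $\bb$C and the full $\oc$R follow from $\oc$W, $\oc$C and the naive $\oc$R. Finally, $(3)\Rightarrow(1)$ holds by Ax and $\oc$R.
\end{proof}

\section{Curry--Howard correspondence}\label{sec:ch}

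The translation is also stated for proof terms in \cite[Section~4.2]{FY}. We include this version for completeness. Natural deduction has no left rules to remove, so the argument here is that of \cite{FY} and we claim no improvement.

\subsection{The typed $\lambda$-calculi}

In this section contexts assign types to distinct variables. The calculus $\lambda^\Box$ of Pfenning and Davies~\cite{PD} has the axioms $\Delta;\Gamma\vdash x:A$ for $(x:A)\in\Delta\cup\Gamma$, and the rules
\begin{gather*}
\rl{\Delta;\Gamma,x:A\vdash M:B}{\Delta;\Gamma\vdash\lambda x{:}A.M:A\supset B}{{\supset}I}\qquad
\rl{\Delta;\Gamma\vdash M:A\supset B\quad\Delta;\Gamma\vdash N:A}{\Delta;\Gamma\vdash MN:B}{{\supset}E}\\[1ex]
\rl{\Delta;\emptyset\vdash M:A}{\Delta;\Gamma\vdash\Box M:\Box A}{\Box I}\qquad
\rl{\Delta;\Gamma\vdash M:\Box A\quad\Delta,x:A;\Gamma\vdash N:B}{\Delta;\Gamma\vdash\letin{\Box x}{M}{N}:B}{\Box E}.
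\end{gather*}
The calculus $\lambda^{\bb}$ of \cite{FY} has a third, linear context. Its axioms are $\Delta;\Gamma;x:A\vdash x:A$, and $\Delta;\Gamma;\emptyset\vdash x:A$ for $(x:A)\in\Delta\cup\Gamma$. Its rules are
\begin{gather*}
\rl{\Delta;\Gamma;\Sigma,x:A\vdash M:B}{\Delta;\Gamma;\Sigma\vdash\lambda x{:}A.M:A\multimap B}{{\multimap}I}\quad
\rl{\Delta;\Gamma;\Sigma\vdash M:A\multimap B\quad\Delta;\Gamma;\Sigma'\vdash N:A}{\Delta;\Gamma;\Sigma,\Sigma'\vdash MN:B}{{\multimap}E}\\[1ex]
\rl{\Delta;\Gamma;\emptyset\vdash M:A}{\Delta;\Gamma;\emptyset\vdash\oc M:\oc A}{\oc I}\qquad
\rl{\Delta;\Gamma;\Sigma\vdash M:\oc A\quad\Delta;\Gamma,x:A;\Sigma'\vdash N:B}{\Delta;\Gamma;\Sigma,\Sigma'\vdash\letin{\oc x}{M}{N}:B}{\oc E}\\[1ex]
\rl{\Delta;\emptyset;\emptyset\vdash M:A}{\Delta;\Gamma;\emptyset\vdash\bb M:\bb A}{\bb I}\qquad
\rl{\Delta;\Gamma;\Sigma\vdash M:\bb A\quad\Delta,x:A;\Gamma;\Sigma'\vdash N:B}{\Delta;\Gamma;\Sigma,\Sigma'\vdash\letin{\bb x}{M}{N}:B}{\bb E}.
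\end{gather*}
In both calculi, a step $\leadsto$ replaces a subterm $(\lambda x{:}A.M)N$ or $\letin{\delta x}{\delta N}{M}$ by $M[x:=N]$, where $\delta$ is any modality of the calculus.

\subsection{The embedding}

With $y$ fresh, terms are translated by
\begin{gather*}
\tr x=x,\qquad \tr{MN}=\tr M\,(\oc\tr N),\qquad
\tr{\lambda x{:}A.M}=\lambda y{:}\oc\tr A.\,\letin{\oc x}{y}{\tr M},\\
\tr{\Box M}=\bb\tr M,\qquad
\tr{\letin{\Box x}{M}{N}}=\letin{\bb x}{\tr M}{\tr N}.
\end{gather*}

\begin{theorem}[Embedding]
If $\Delta;\Gamma\vdash M:A$ in $\lambda^\Box$, then $\tr\Delta;\tr\Gamma;\emptyset\vdash\tr M:\tr A$ in $\lambda^{\bb}$. If $M\leadsto M'$, then $\tr M$ reduces to $\tr{M'}$ in one or two steps.
\end{theorem}

\begin{proof}
The axioms, $\Box$I and $\Box$E become axioms, $\bb$I and $\bb$E with empty linear contexts. The rule ${\supset}$E becomes $\oc$I on the argument, followed by ${\multimap}$E. The rule ${\supset}$I becomes $\oc$E, with the linear axiom for $y$ as first premise, followed by ${\multimap}$I.

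The translation fixes variables and replaces each constructor by a fixed pattern, which adds no free variable and contains each immediate subterm once. So it commutes with substitution, and it suffices to consider a redex at the root. A $\Box$-redex becomes the corresponding $\bb$-redex, and
\[
\tr{(\lambda x{:}A.M)N}\ \leadsto\ \letin{\oc x}{\oc\tr N}{\tr M}\ \leadsto\ \tr M[x:=\tr N]=\tr{M[x:=N]}.\qedhere
\]
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Translations of modal logic into linear logic}

The target logic, the translation and the soundness theorem are taken from Fukuda and Yoshimizu~\cite{FY}. As they report, Schellinx~\cite{Sch96} had earlier translated classical S4 into a linear logic with two ordered pairs of exponentials, a subsystem of the logic of Danos, Joinet and Schellinx~\cite{DJS}. The erasure in Remark~\ref{rem:faithful} is the passage to the skeleton familiar from linear decorations~\cite{Sch94}. Adjoint logic accommodates both S4 and subexponentials by means of ordered modes; see Jang et al.~\cite{JRPP}. That framework is more general, but using it here would first require relating both calculi to it.

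\subsection{Double-line rules and adjunctions}

Lemma~\ref{lem:double} is not new. The analysis of connectives by double-line rules was developed by Do\v{s}en~\cite{Dos89}, who treats necessity through sequents of higher level~\cite{Dos85}. Passing between such a rule and a left rule by identities and cuts is the method of Sambin, Battilotti and Faggian~\cite{SBF}. The equivalence for $\Box$ is the adjunction that describes an interior operator, which Greco and Palmigiano~\cite{GP} use in their treatment of exponentials. The relation $\Vdash$ is the co-Kleisli construction~\cite{See} at the level of provability. Our contribution is the use of these tools to shorten the proof of Theorem~\ref{thm:sound}, together with Proposition~\ref{prop:min}.

\section{Conclusion}\label{sec:concl}

The S4 version of the Girard translation is sound because it preserves two equivalences. The only interaction between the modalities that this needs is $\bb B\vdash\oc\bb B$, and $\ML$ is the least substitution-closed extension of the naive system for which the theorem holds. We have not revisited the Hilbert-style system or the Geometry of Interaction Machine of \cite{FY}.

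\appendix
\section{Appendix: cut-elimination for the modal linear logic}

Cut-elimination is proved in \cite{FY} by a simultaneous induction for three cut rules. Soundness does not depend on it, but it too has a short proof, obtained by substituting a context for the cut formula. The technique is a known one; see Belnap~\cite{Bel} and, for families of exponentials, Bauer and Laurent~\cite{BL}.

\begin{theorem}[Cut-elimination]
Every judgment derivable in $\ML$ is derivable without $\mathrm{Cut}$.
\end{theorem}

\begin{proof}
Here $\vdash$ denotes cut-free derivability. Since topmost cuts can be removed one by one, it suffices to show that $\Gamma\vdash A$ and $\Sigma,A\vdash C$ imply $\Sigma,\Gamma\vdash C$. We use induction on $A$.

Climb the derivation of $\Gamma\vdash A$ through left rules, weakenings and contractions, taking the second premise at ${\multimap}$L, until a judgment $\Theta\vdash A$ concluded by Ax or a right rule is reached. The inferences passed remain correct if, along this branch, we add $\Sigma$ to the antecedents and change the succedent to $C$. So it suffices to show $\Sigma,\Theta\vdash C$. In the case of Ax this is our assumption. In the case of a right rule we show, for all $\Sigma$, $C$ and $n\ge0$, that
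\[
\Sigma,A^n\vdash C\quad\text{implies}\quad\Sigma,\Theta^n\vdash C,
\]
where the exponent counts copies. We use an inner induction on the derivation.

Mark the $n$ copies of $A$ and the corresponding copies in the premises of the last rule, marking both copies above a marked contraction. Apply the inner hypothesis to the premises. There are five cases.
\begin{itemize}
\item The last rule is Ax. Either $n=0$ and nothing changes, or the goal is $\Theta\vdash A$.
\item No marked copy is principal. Reapply the rule. The conditions on the contexts of $\oc$R and $\bb$R are preserved: if $A=\bb B$, every formula of $\Theta$ begins with $\bb$, and if $A=\oc B$, every formula of $\Theta$ begins with $\bb$ or $\oc$.
\item A marked copy is weakened or contracted. Then $A$ begins with a modality, hence so does every formula of $\Theta$, and we weaken or contract these formulae instead.
\item A marked $A=\delta B$ is principal in $\delta$L, where $\delta\in\{\oc,\bb\}$. We have $\Sigma,\Theta^{n-1},B\vdash C$, and the premise of the right rule is $\Theta\vdash B$. Apply the outer hypothesis to $B$.
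\item A marked $A=B\multimap B'$ is principal in ${\multimap}$L. We have $\Sigma_1,\Theta^k\vdash B$ and $\Sigma_2,\Theta^l,B'\vdash C$, with $\Sigma=\Sigma_1,\Sigma_2$ and $k+l=n-1$. The premise of the right rule is $\Theta,B\vdash B'$. Apply the outer hypothesis to $B$ and then to $B'$.\qedhere
\end{itemize}
\end{proof}

\end{document}
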